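\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\title{Uniform bounds for roots of unity\\ in torsion fields of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

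\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finite $\ell$-primary subgroup of an abelian variety $A$ of dimension $g$ over a number field $K$. We show that $K(H)\cap K(\mu_{\ell^\infty})$ agrees with a cyclotomic extension of $K$ up to an index bounded in terms of $g$, the discriminant of $K$, and the places where $A$ is not semistable. Thus property $(\mu)$ of Hindry and Ratazzi holds with a single constant for all semistable abelian varieties of given dimension over $K$. We also show that the strong version of the property holds exactly when the $\ell$-adic monodromy groups of $A$ equal $\GSp_{2g}$.
\end{abstract}

\noindent\textbf{MSC classes:} 11G10, 11F80, 14K15

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$, let $\ell$ be a prime, and let $H$ be a finite subgroup of $A[\ell^\infty]$. We study the field
\[
L_H=K(H)\cap K(\mu_{\ell^\infty}).
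\]
How far can $L_H$ be from a layer $K(\mu_{\ell^r})$ of the cyclotomic tower, and when is this layer predicted by the Weil pairing? Both questions go back to Hindry and Ratazzi \cite{HR10,HR12}. Fix a polarization of $A$, with Weil pairings $e_{\ell^r}$. Let $\ell^{m_1(H)}$ be the largest order of a root of unity $e_{\ell^r}(P,Q)$, where $r\geq0$ and $P,Q\in H$ have order $\ell^r$. We use the terminology of Lombardo \cite{Lom}.

\begin{definition}
The variety $A/K$ has \emph{property $(\mu)_w$} if there is a constant $C$ such that, for all $\ell$ and $H$, some $r\geq 0$ satisfies
\[
C^{-1}[K(\mu_{\ell^r}):K]\leq[L_H:K]\leq C\,[K(\mu_{\ell^r}):K].
\]
It has \emph{property $(\mu)_s$} if there is such a constant for which one can always take $r=m_1(H)$.
\end{definition}

\begin{remark}\label{rem:fields}
The original formulation in \cite[\S6]{HR10} asks that the \emph{fields} $L_H$ and $K(\mu_{\ell^r})$ agree up to bounded index. A comparison of degrees is weaker. For instance, it does not prevent $L_H$ from being a nontrivial layer of the cyclotomic $\Z_\ell$-extension of $K$.
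\end{remark}

Hindry and Ratazzi \cite[Proposition 3.9]{HR12} proved $(\mu)_s$ when $A$ has Mumford--Tate group $\GSp_{2g}$ and satisfies the Mumford--Tate conjecture; see \cite{HR16} for variants with endomorphisms. The main theorem of \cite{Lom}, which is the best general statement we know of, asserts $(\mu)_w$ for every $A$, with an unspecified constant depending on $A/K$. The same paper shows that $(\mu)_s$ fails for CM varieties, for self-products, and for Mumford's fourfolds.

Write $d_K$ for the absolute value of the discriminant of $K$, and $e(K)$ for the exponent of its class group. Let $N_A$ be the product of the norms of the primes of $K$ at which $A$ is not semistable. We prove the following two results.

\begin{theorem}\label{thm:w}
For every $g$ there is a constant $c=c(g)$ with the following property. For every number field $K$, every abelian variety $A/K$ of dimension $g$, every prime $\ell$ and every finite subgroup $H$ of $A[\ell^\infty]$, at least one of the following holds:
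\begin{enumerate}
\item[(i)] $[L_H:K]\leq c$;
\item[(ii)] for some $r\geq1$ we have $L_H\subseteq K(\mu_{\ell^r})$ and $[K(\mu_{\ell^r}):L_H]\leq(2d_KN_A)^c$.
\end{enumerate}
If $\ell\nmid d_KN_A$, the bound in (ii) can be replaced by $c\cdot e(K')$. Here $K'$ is an extension of $K$ of degree at most $c$, independent of $H$, which is unramified at all the primes where $A$ is semistable.
\end{theorem}

So property $(\mu)$ holds in the form of remark \ref{rem:fields}. For semistable abelian varieties the constant depends only on $g$ and $K$, and over $\Q$ it depends only on $g$.

\begin{theorem}\label{thm:s}
For an abelian variety $A/K$ of dimension $g$ the following are equivalent:
\begin{enumerate}
\item $A$ has property $(\mu)_s$;
\item for some prime $\ell$, the degree $[L_H:K]$ is bounded as $H$ runs over the finite subgroups of $A[\ell^\infty]$ with $m_1(H)=0$;
\item $A$ has Mumford--Tate group $\GSp_{2g}$ and satisfies the Mumford--Tate conjecture.
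\end{enumerate}
If these conditions fail, then for every prime $\ell$ there are finite subgroups $H_1\subset H_2\subset\cdots$ of $A[\ell^\infty]$ with $m_1(H_r)=0$ such that $K(\mu_{\ell^\infty})$ is finite over $\bigcup_rL_{H_r}$.
\end{theorem}

The argument of \cite{Lom} rests on the bounded index theorem of Serre and Wintenberger \cite{Ser,Win02}, whose constants depend on $A$. The effective version of that theorem in \cite{Zyw} involves the Faltings height and an auxiliary prime. We use instead a uniform statement, theorem \ref{thm:tori}: a controlled power of each element of order prime to $\ell$ in the Galois image lies in a torus whose $\Z_\ell$-points belong to the image, up to bounded index.

Modulo $\ell$ we follow the method of Serre \cite{Ser}, which combines Nori's theory \cite{Nor} with inertia tori (see also \cite{Hui}). For a related use of class groups to obtain bounds uniform in $A$, see \cite{LV}. To pass to $\Z_\ell$ we prove that the image of inertia at $\ell$ contains a lift of the tame inertia torus (proposition \ref{prop:local}). This is modelled on Wintenberger's splitting of the Hodge filtration \cite{Win84}. Dorat \cite{Dor} showed that, under certain conditions, such a torus lies in the Zariski closure of the image; we need it in the image itself.

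We conclude the introduction with two examples. The first shows why our proof does not begin by replacing $H$ with $H[\ell]$. The second concerns the dependence on $K$.

\begin{example}
Let $A$ be an elliptic curve with CM over $K$, and let $\ell$ be a large split prime, so that the Galois image is the diagonal torus of $\GL_2(\Z_\ell)$. Let $H$ be generated by $(1,\ell)\in(\Z/\ell^2\Z)^2$. The matrix $\operatorname{diag}(x,y)$ fixes $H$ when $x\equiv1\bmod\ell^2$ and $y\equiv1\bmod\ell$, and it fixes $H[\ell]$ when $x\equiv1\bmod\ell$. Hence
\[
L_H=K(\mu_\ell),\qquad L_{H[\ell]}=K,\qquad[K(H):K(H[\ell])]=\ell(\ell-1).
\]
This contradicts the last two lemmas of \cite[\S2]{Lom} as stated in the arXiv version. Our argument does not use them, so it also gives an independent proof of $(\mu)_w$.
\end{example}

\begin{example}
Let $m$ divide $\ell-1$. If $L_H$ is the subfield of index $m$ of $K(\mu_\ell)$, and $[K(\mu_\ell):K]=\ell-1$, then the constant in $(\mu)_w$ is at least $\min\{m,(\ell-1)/m\}$. This happens when $A/\Q$ is a semistable elliptic curve with $\ell$-adic image $\GL_2(\Z_\ell)$, the field $K\subset\Q(A[\ell])$ is fixed by $\{\operatorname{diag}(x,y):y^m=1\}$, and $H=\langle(1,0)\rangle$. Some dependence on $K$ is therefore necessary.

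The natural goal is a bound depending only on $g$ and $[K:\Q]$, and \emph{we do not prove this}. Suppose that $\ell\nmid d_K$ and that $H\cong\Z/\ell\Z$ is Galois-stable, with character the cyclotomic character times an everywhere unramified character of order $m$. Then $L_H$ again has index $m$ in $K(\mu_\ell)$. A constant $C$ depending only on $g$ and $[K:\Q]$ would thus exclude all such isogenies with $C<m<(\ell-1)/C$. This is a case of uniform boundedness of isogenies. For elliptic curves it is treated in \cite{BD}, and for $g\geq2$ it is open as far as we know. Unramified characters of this kind account for the factor $e(K')$ in theorem \ref{thm:w}.
\end{example}

\section{Property $(\mu)_w$}

\subsection{Preliminaries}

Set $n=2g+1$. In this section \emph{bounded} means bounded in terms of $g$ alone, and \emph{$\ell$ is large} means that $\ell$ exceeds a constant depending on $g$ alone. A large prime always satisfies $\ell>2n^2+1$.

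We write $k=\overline{\F}_\ell$, $W=W(k)$, $\Z_q=W(\F_q)$ and $O=\bigcup_q\Z_q$, and we let $\varphi$ be the Frobenius. A ring in subscript denotes extension of scalars. For a torus $T$, we denote by $X_*(T)$ and $X^*(T)$ the geometric cocharacter and character groups. If $T$ is defined over $\Z_\ell$ we identify $T(\F_\ell)$ with its Teichm\"uller lift, so that $T(\Z_\ell)=T(\F_\ell)\times\exp(\ell\Lie T)$.

\begin{definition}
A cocharacter of $\GL_n$ is \emph{small} if its weights lie in $[-2n,2n]$. A subtorus $T$ of $\GL_n$, over $\F_\ell$ or $\Z_\ell$, is \emph{small} if $X_*(T)_\Q$ is spanned by small cocharacters. A subgroup $\Theta$ of $T(\F_\ell)$ \emph{separates} $T$ if distinct weights of $T$ on the matrix algebra $M_n$ have distinct restrictions to $\Theta$.
\end{definition}

If $\Theta$ separates $T$, then it also distinguishes the weights of the standard representation. In both representations, the projectors onto the weight spaces are then linear combinations (over $k$ or $O$) of elements of $\Theta$. Hence submodules stable under $\Theta$ are stable under $T$.

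\begin{lemma}\label{lem:tori}
\begin{enumerate}
\item After diagonalizing a small torus $T$, the lattice $X_*(T)\subseteq\Z^n$ belongs to a finite list depending only on $n$. Any set of small cocharacters spanning $X_*(T)_\Q$ generates a subgroup of bounded index of $X_*(T)$.
\item If $h:T'\to T''$ is a surjection of tori over $\F_\ell$, then
\[
[T''(\F_\ell):h(T'(\F_\ell))]\leq[X_*(T''):h(X_*(T'))].
\]
\item If $T$ is small and $\ell>8nm+1$, every subgroup of index $m$ of $T(\F_\ell)$ separates $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Z^n\cap[-2n,2n]^n$ has finitely many subsets. In (2), the cokernel embeds in $H^1(\F_\ell,(\ker h)(k))$. By Lang's theorem, the order of this group is at most the number of geometric components of $\ker h$, which is at most the stated index.

For (3), define a norm on $X^*(T)$ by $\|\omega\|=\max|\langle\omega,\nu\rangle|$, where $\nu$ runs over the small cocharacters of $T$. It is integer-valued and Galois-invariant. Let $\omega$ be a difference of two weights on $M_n$, so that $\|\omega\|\leq8n$. If $\omega$ is trivial on a subgroup of index $m$, then $m\omega$ is trivial on $T(\F_\ell)$. Thus $m\omega=(\ell\theta-1)\omega'$ with $\omega'\in X^*(T)$, where $\theta$ is given by the Galois action. It follows that $8nm\geq(\ell-1)\|\omega'\|$, whence $\omega'=0$ and $\omega=0$.
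\end{proof}

We next collect some facts on logarithms, for $\ell$ large. Let $X$ be a topologically nilpotent endomorphism of a lattice of rank at most $n^2$. Then $X^{n^2}\equiv0\bmod\ell$. Since $v_\ell(i!)\leq\lfloor(i-1)/(\ell-1)\rfloor$, we obtain:
\begin{equation}\label{eq:est}
X^{i-1}/i!\ \text{ is integral for $i\geq1$, is divisible by $\ell$ for $i\geq\ell$, and tends to $0$.}
\end{equation}
Given a partition of $\{1,\dots,n\}$ into consecutive blocks, let $\fa\subset M_n(W)$ consist of the matrices that are strictly block upper triangular modulo $\ell$. Then $\fa^2\subseteq\fa$ and $\fa^{n+1}\subseteq\ell\fa$. For every $\ell$-adically complete torsion-free $W$-algebra $\mathcal R$, the exponential is therefore a bijection from $\fa_{\mathcal R}$ to the group $1+\fa_{\mathcal R}$.

\begin{lemma}\label{lem:log}
Let $\ell$ be large.
\begin{enumerate}
\item The logarithm maps any closed pro-$\ell$ subgroup of $\GL_n(\Z_\ell)$ bijectively onto a $\Z_\ell$-Lie subalgebra of $M_n(\Z_\ell)$.
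\item Let $M\subseteq\fa$ be a $W$-Lie subalgebra, and put $M^*=\ell M+[M,M]$. Then $M/\ell M$ is nilpotent, and the sequence $M,M^*,M^{**},\dots$ tends to $0$. For $\mathcal R$ as above, $\exp M_{\mathcal R}$ is a group, and $\log$ induces a homomorphism from it onto $(M/M^*)_{\mathcal R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup in (1) is torsion-free because $\ell>n+1$, and it has dimension less than $\ell$. It is therefore saturable by \cite[Theorem A]{GK}. The limit formulas which define its Lie structure \cite[\S2]{GK} correspond, under $\log$, to the sum and bracket of matrices.

For (2), Engel's theorem shows that $M/\ell M$ is nilpotent, and that brackets of length $i$ lie in $\ell^{\lfloor(i-1)/n^2\rfloor}M$. This gives the first two assertions. The terms of degree $i$ in the Hausdorff series have denominators of valuation at most $\lfloor(i-1)/(\ell-1)\rfloor$, see \cite[Ch.~II, \S8]{Bou}. So the series converges in $M_{\mathcal R}$. Its terms of degree $2\leq i<\ell$ lie in $[M,M]_{\mathcal R}$, and those of degree $i\geq\ell$ lie in $\ell M_{\mathcal R}$.
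\end{proof}

\subsection{Known results}

\begin{theorem}[Nori {\cite[Theorems A and B, Remark 3.6]{Nor}}]\label{thm:nori}
Let $\ell$ be large, let $\bar\Gamma$ be a subgroup of $\GL_n(\F_\ell)$, and let $\bar\Gamma^+$ be the subgroup generated by its unipotent elements. Let $S$ be the connected algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log x)$, for $x\in\bar\Gamma$ unipotent. Then $\bar\Gamma^+$ has bounded index in $S(\F_\ell)$. Moreover, $S_k$ is the group generated by the one-parameter groups $t\mapsto\exp(tX)$, where $X$ runs over all the nilpotent elements of $\Lie S_k$.
\end{theorem}

For the next result let $F=W[1/\ell]$ and $I=\Gal(\overline F/F)$. Let $I_\infty\subset I$ be the subgroup fixing a compatible system of $\ell$-power roots of $-\ell$. It surjects onto the tame quotient of $I$, and the field of norms identifies it with the absolute Galois group of $k((u))$.

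Put $\fS=W[[u]]$, with $\varphi(u)=u^\ell$, and $E=u+\ell$. Let $B$ be the completed maximal unramified extension of the $\ell$-adic completion of $\fS[1/u]$. This ring carries commuting actions of $\varphi$ and $I_\infty$, and it satisfies $B/\ell B=k((u))^{\mathrm{sep}}$ and $B^{\varphi^f=1}=\Z_{\ell^f}$. It embeds equivariantly in the Witt vectors of $\overline{k((u))}$, with $u\mapsto[u]$. See \cite{Fon}, where the correspondence between representations of $I_\infty$ and \'etale $\varphi$-modules is also established.

\begin{theorem}[Kisin {\cite[1.3.15, 2.1.4, 2.1.5, 2.1.15]{Kis}}]\label{thm:kisin}
Let $\rho:I\to\GL(\Lambda)$ be a lattice of rank $n$ in a semistable representation with Hodge--Tate weights in $\{0,1\}$, where $\Z_\ell(1)$ has weight $1$. There is a matrix $\Phi\in M_n(\fS)$ with $E\Phi^{-1}\in M_n(\fS)$ such that
\[
\Lambda\cong\{x\in B^n:\varphi(x)=\Phi x\}
\]
as $I_\infty$-modules.
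\end{theorem}

Here $\Phi$ is the matrix of $\varphi$ on a free $\fS$-module $\mathfrak M$. A change of basis replaces it with $\varphi(b)^{-1}\Phi b$, where $b\in\GL_n(\fS)$. If $Z\in\GL_n(B)$ satisfies $\varphi(Z)=\Phi Z$, then its columns form a basis of $\Lambda$ in which $\rho(\gamma)=Z^{-1}\gamma(Z)$ for $\gamma\in I_\infty$.

We shall also use three standard facts about an abelian variety $A$ that is semistable at a place $v$ or becomes so. If $A$ is semistable at $v\mid\ell$, then $T_\ell A$ is semistable there, with weights in $\{0,1\}$ \cite{CI}. If $A$ is semistable at $v\nmid\ell$, then inertia at $v$ acts unipotently on $T_\ell A$. Finally, $A$ is semistable everywhere over $K(A[15])$. For the last two see \cite[Exp.~IX, 3.5 and 4.7]{SGA}.

\subsection{Proof of theorem \ref{thm:w}: preliminary reductions}\label{sec:red}

Let $\chi$ be the $\ell$-adic cyclotomic character, and put $U_H=\chi(\Gal(\overline K/K(H)))$. This open subgroup of $\Z_\ell^\times$ is the Galois group of $K(\mu_{\ell^\infty})/L_H$. For odd $\ell$ we can write
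\begin{equation}\label{eq:U}
U_H=\mu_a\times(1+\ell^r\Z_\ell),\qquad a\mid\ell-1,\quad r\geq1,
\end{equation}
and then $L_H$ is a subfield of index $a$ of $K(\mu_{\ell^r})$. For $\ell=2$, intersecting $U_H$ with $1+4\Z_2$ shows that $L_H$ has index at most $2$ in some $K(\mu_{2^r})$.

In all cases the inclusion in (ii) holds with index at most $\ell$. This proves the theorem when $\ell$ is bounded or divides $d_KN_A$. From now on we assume that \emph{$\ell$ is large and prime to $d_KN_A$}. We must show that either $U_H$ has bounded index in $\Z_\ell^\times$, or $a$ satisfies the bounds stated for (ii).

\subsection{Inertia at $\ell$}

Let $\Lambda$ be a $\Z_\ell$-lattice of rank $n$ and let $q=\ell^f$. Suppose that $\delta_j$, for $j\in\Z/f\Z$, are commuting cocharacters of $\GL(\Lambda_{\Z_q})$ with weights in $\{0,1\}$, and that Frobenius sends $\delta_j$ to $\delta_{j+1}$. They generate a small torus $T_\beta$ over $\Z_\ell$. The formula
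\begin{equation}\label{eq:beta}
\beta(x)=\prod_{j=0}^{f-1}\delta_j(\varphi^j(x))\qquad(x\in\Z_q^\times)
\end{equation}
is induced by a surjection $\operatorname{Res}_{\Z_q/\Z_\ell}\mathbb G_m\to T_\beta$. By lemma \ref{lem:tori}, the group $\beta(\mu_{q-1})$ has bounded index in $T_\beta(\F_\ell)$ and separates $T_\beta$.

\begin{proposition}\label{prop:local}
Let $\rho:I\to\GL(\Lambda)$ be as in theorem \ref{thm:kisin}. There is a homomorphism $\beta$ of the form \eqref{eq:beta} such that $\beta(\Z_q^\times)\subseteq\rho(I)$, and such that $\rho(I)$ is generated by $\beta(\mu_{q-1})$ and the image of wild inertia.
\end{proposition}

The proof begins with a normal form for $\Phi$.

\begin{lemma}\label{lem:normal}
For a suitable basis of $\mathfrak M$ and a suitable partition into blocks, we have $\Phi=w\Psi\Delta$. Here $w$ is a block diagonal permutation matrix, $\Psi\in1+\fa_\fS$, and $\Delta=\delta(E)$ for a diagonal cocharacter $\delta$ with weights in $\{0,1\}$.
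\end{lemma}

\begin{proof}
Intersect a composition series of the \'etale $\varphi$-module $(\mathfrak M/\ell\mathfrak M)[1/u]$ with $\mathfrak M/\ell\mathfrak M$. In an adapted basis, $\Phi$ is block upper triangular modulo $\ell$.

Consider a diagonal block $\bar\Phi$, of size $s$. Both $\bar\Phi$ and $u\bar\Phi^{-1}$ are integral. The corresponding $\F_\ell$-representation of $I_\infty$ is irreducible, so it is tame and has cyclic image. Its endomorphism ring is therefore $\F_{\ell^s}$. The matrix $X$ of an endomorphism of the \'etale $\varphi$-module satisfies $\varphi(X)=\bar\Phi X\bar\Phi^{-1}$. Thus $\ell v_u(X)\geq v_u(X)-1$, and $X$ is integral.

So the block is a module over $\F_{\ell^s}\otimes_{\F_\ell}k[[u]]\cong k[[u]]^s$. Its components are permuted cyclically by $\varphi$, hence they have rank one. In a basis adapted to them we have $\varphi(e_i)=c_ie_{i+1}$, with $v_u(c_i)\in\{0,1\}$. Every unit of $k[[u]]$ is an $(\ell^s-1)$-th power, so after rescaling the $e_i$ we may assume $c_i\in\{1,u\}$. Lifting this basis to $\mathfrak M$, we obtain $w$ and $\Delta$ with
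\[
w^{-1}\Phi\equiv\Delta,\qquad E(w^{-1}\Phi)^{-1}\equiv E\Delta^{-1}\pmod{\fa_\fS}.
\]

Now group the indices according to the weights $0$ and $1$ of $\delta$, and perform Gaussian elimination:
\[
w^{-1}\Phi=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}a&0\\c&1\end{pmatrix}\begin{pmatrix}1&0\\0&d'\end{pmatrix}\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix},\qquad d'=d-ca^{-1}b.
\]
By the first congruence, the outer factors lie in $1+\fa_\fS$. The lower right corner of $E(w^{-1}\Phi)^{-1}$ is $Ed'^{-1}$, so by the second congruence the middle factor lies in $\Delta(1+\fa_\fS)$. Thus $\Phi=w\Psi_1\Delta\Psi_2$ with $\Psi_i\in1+\fa_\fS$. The change of basis by $\Psi_2^{-1}$ turns $\Phi$ into $\varphi(\Psi_2)w\Psi_1\Delta$. This has the required form, because $w$ normalizes $\fa$.
\end{proof}

Set $\tau(X)=w^{-1}\varphi(X)w$, and choose $Z_1\in\GL_n(W)$ with $\varphi(Z_1)=wZ_1$. Conjugation by $Z_1$ identifies $M_n(\Z_\ell)$ with $M_n(W)^\tau=M_n(B)^\tau$. If $Z\in\GL_n(B)$ satisfies $\tau(Z)=\Psi\Delta Z$, then $\varphi(ZZ_1)=\Phi ZZ_1$. Any such $Z$ therefore gives an identification $\End\Lambda=M_n(W)^\tau$, under which $\tau$ is the Frobenius of $\End\Lambda_W$ and $\rho(\gamma)=Z^{-1}\gamma(Z)$.

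Let $f$ be the order of $w$, and put $q=\ell^f$ and $\delta_j=w^{-j}\delta w^j$. Define $\beta(x)$ by \eqref{eq:beta} for all $x\in B^\times$. Choose $y\in B^\times$ with $\varphi^f(y)=Ey$, and put $Y=\beta(y)$. Then
\[
\tau(Y)=\Delta Y,\qquad\gamma(Y)=Y\beta(\eta(\gamma)),
\]
where $\eta:I_\infty\to\Z_q^\times$ is the character $\gamma\mapsto\gamma(y)/y$.

\begin{lemma}\label{lem:eta}
The character $\eta$ is surjective.
\end{lemma}

\begin{proof}
Write $y\equiv[y_0](1+\ell[y_1])\bmod\ell^2$. Since $E=[u](1+\ell[u^{-1}])$, we find $y_0^{q-1}=u$ and $y_1^q-y_1=u^{-1}$. These equations define separable extensions of $k((u))$ of the coprime degrees $q-1$ and $q$. Hence $y\bmod\ell^2$ has $q(q-1)$ conjugates, and $\eta$ is surjective modulo $\ell^2$. As $\ell$ is odd, this suffices.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:local}]
Fix $m\geq1$. Call a $W$-Lie algebra $M$ with $\ell^m\fa\subseteq M\subseteq\fa$ \emph{admissible} if $\tau(M)=M$ and $M$ is the sum of its weight spaces under $T_\beta$. For example, $\fa$ is admissible. Choose an admissible $M$ which is minimal for the following property: in some basis of $\mathfrak M$ we have $\Phi=w\Psi\Delta$ with $\Psi\in\exp M_\fS$, for our fixed $w$ and $\Delta$. Note that $M=M^\tau\otimes_{\Z_\ell}W$, and that $M_B$ is stable under conjugation by $Y$ and $\Delta$.

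\medskip
\noindent\textbf{The image is contained in $\exp(M^\tau)\beta(\Z_q^\times)$.}
The map $\tau-1$ is surjective on $(M/M^*)_B$, by Artin--Schreier theory. The same is true with $M$ replaced by $M^*,M^{**},\dots$. By lemma \ref{lem:log} and successive approximation, there is $z'\in\exp M_B$ with $\tau(z')=\tau(Y)^{-1}\Psi\tau(Y)z'$. Then $z=Yz'Y^{-1}\in\exp M_B$ satisfies
\begin{equation}\label{eq:z}
\tau(z)=\Psi\Delta z\Delta^{-1},
\end{equation}
so we can take $Z=zY$. With this choice,
\begin{equation}\label{eq:rho}
\rho(\gamma)=\xi(\gamma)\beta(\eta(\gamma)),\qquad\xi(\gamma)=Y^{-1}z^{-1}\gamma(z)Y.
\end{equation}
The element $\xi(\gamma)$ lies in $\exp M_B$ and is fixed by $\tau$, so it lies in $\exp M^\tau$.

\medskip
\noindent\textbf{The group $P_1=\rho(\ker\eta)(1+\ell^m\fa^\tau)$ is all of $\exp M^\tau$.}
Suppose not. By lemma \ref{lem:log}, $\log P_1$ is a proper Lie subalgebra of $M^\tau$. As $M^\tau/\ell M^\tau$ is nilpotent, the image of $\log P_1$ in $(M/M^*)^\tau$ is a proper subspace. This subspace is stable under conjugation by $\rho(I_\infty)$. By \eqref{eq:rho} and lemma \ref{lem:eta}, it is then stable under $\beta(\Z_q^\times)$.

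Enlarge it to a maximal proper stable subspace, and let $M'\subsetneq M$ be the $W$-span of its inverse image in $M^\tau$. Then $M'$ contains $M^*$ and $\ell^m\fa$, and it is admissible because $\beta(\mu_{q-1})$ separates $T_\beta$. Put $N=M/M'$. The space $N^\tau$ is a simple $\F_\ell[\Z_q^\times]$-module. Use a bar to denote the image of the logarithm in $N_\fS$ or $N_B$. We claim that the equation
\begin{equation}\label{eq:b}
\tau(b)-\Ad(\Delta)b=\bar\Psi
\end{equation}
has a solution $b\in N\otimes_kk((u))$.

If $\mu_{q-1}$ acts trivially on $N^\tau$, then so does $T_\beta$ on $N$, by separation. In a basis of $N^\tau$, equation \eqref{eq:b} becomes a system of Artin--Schreier equations over $k[[u]]$. These can be solved in $k[[u]]$.

Otherwise $\mu_{q-1}$ has no nonzero fixed vector in $N^\tau$, so $H^1(\Z_q^\times,N^\tau)=0$. The cocycle $\bar\xi$ vanishes on $\ker\eta$. Hence $\bar\xi(\gamma)=\Ad(\beta(\eta(\gamma)))v-v$ for some $v\in N^\tau$. By \eqref{eq:z}, the element $\bar z$ solves \eqref{eq:b}, while $\Ad(Y)v$ solves the homogeneous equation. By \eqref{eq:rho} we have $\gamma(\bar z)-\bar z=\Ad(Y)\bar\xi(\gamma)$. Thus $b=\bar z-\Ad(Y)v$ is a solution fixed by $I_\infty$, and the claim follows.

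Now $v_u(\tau(b))=\ell v_u(b)$ and $v_u(\Ad(\Delta)b)\geq v_u(b)-1$, while $\bar\Psi$ is integral. Equation \eqref{eq:b} therefore forces $b$, and then $\Ad(\Delta)b$, to lie in $N\otimes_kk[[u]]$. So the component of $b$ of weight $-1$ under $\delta$ is divisible by $u$. Lift $b$ to an element $X\in M_\fS$ whose component of weight $-1$ is divisible by $E$. Then $\Ad(\Delta)X\in M_\fS$. The change of basis by $\exp X$ replaces $\Psi$ with
\[
\exp(-\tau(X))\,\Psi\,\exp(\Ad(\Delta)X).
\]
By \eqref{eq:b} and lemma \ref{lem:log}, this element lies in $\exp M'_\fS$. This contradicts the minimality of $M$, so $P_1=\exp M^\tau$.

\medskip
\noindent\textbf{Conclusion.}
By the previous step, \eqref{eq:rho} and lemma \ref{lem:eta}, we have $\beta(\Z_q^\times)\subseteq\rho(I_\infty)$ modulo $\ell^m$, for some basis of $\Lambda$. The bases with this property form a nonempty compact set which decreases with $m$. So one basis works for all $m$, and in it $\beta(\Z_q^\times)\subseteq\rho(I_\infty)$.

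Finally, \eqref{eq:rho} shows that the prime-to-$\ell$ part of the order of $\rho(I_\infty)$ divides $|\beta(\mu_{q-1})|$. As $I_\infty$ surjects onto the tame quotient of $I$, the group $\beta(\mu_{q-1})$ surjects onto the tame quotient of $\rho(I)$.
\end{proof}

\subsection{The image modulo $\ell$}

We return to $A/K$. Let $\Lambda=T_\ell A\oplus\Z_\ell(1)$, and let $\Gamma\subset\GL(\Lambda)$ be the image of $\Gal(\overline K/K)$. Fix a composition series of the $\Gamma$-module $\Lambda/\ell\Lambda$, and let $V$ be the associated graded module. Let $R\subseteq\End\Lambda$ be the ring of endomorphisms which preserve the series modulo $\ell$, and let $\pi:R\to\End V$ be the natural map. The kernel $P$ of $\pi:\Gamma\to\GL(V)$ is a pro-$\ell$ group. The image $\bar\Gamma=\pi(\Gamma)$ acts semisimply on $V$. Let $\bar\Gamma^+$ and $S$ be as in theorem \ref{thm:nori}.

Since $\ell\nmid d_KN_A$, proposition \ref{prop:local} applies to the inertia group at each place above $\ell$. Let $\mathcal B$ be the set of all the $\Gamma$-conjugates of the resulting homomorphisms $\beta$. By separation, each $T_\beta$ preserves the composition series. It therefore induces a small torus $\bar T_\beta\subseteq\GL(V)$, generated by cocharacters $\bar\delta_j$. Only finitely many tori $\bar T_\beta$ occur.

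Let $G\subseteq\GL(V)$ be the connected $\F_\ell$-group generated by $S$ and the $\bar T_\beta$. Let $\bar\Gamma_1$ be the normal subgroup of $\bar\Gamma$ generated by $\bar\Gamma^+$ and the groups $\pi\beta(\mu_{q-1})$. We have $\bar\Gamma_1\subseteq G(\F_\ell)$.

\begin{proposition}\label{prop:envelope}
\begin{enumerate}
\item The group $G$ is reductive, with derived group $S$.
\item Let $\bar T$ be a maximal torus of $G$. Let $\Sigma\subset X_*(\bar T)$ consist of the coroots and of the cocharacters that are $G(k)$-conjugate to some $\bar\delta_j$. The elements of $\Sigma$ are small, and they generate a subgroup of bounded index of $X_*(\bar T)$.
\item The index of $\bar\Gamma_1$ in $G(\F_\ell)$ is bounded.
\item There is a Galois extension $K'/K$ of bounded degree, unramified at the primes where $A$ is semistable, with the following property: the exponent $\kappa$ of $\bar\Gamma/\bar\Gamma_1$ is at most a bounded multiple of $e(K')$.
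\end{enumerate}
\end{proposition}

\begin{proof}
By the Frattini argument and the Schur--Zassenhaus theorem, $\bar\Gamma$ is the product of $\bar\Gamma^+$ and a subgroup of order prime to $\ell$. Applying Jordan's theorem to the latter, we find a normal subgroup $\bar\Gamma_0\supseteq\bar\Gamma^+$ of bounded index in $\bar\Gamma$ such that $\bar\Gamma_0/\bar\Gamma^+$ is abelian. The group $\Theta_\beta=\pi\beta(\mu_{q-1})\cap\bar\Gamma_0$ has bounded index in $\bar T_\beta(\F_\ell)$, so it separates $\bar T_\beta$.

(1) The groups $S$ and $\bar\Gamma^+$ have the same stable subspaces in $V_k$, and so do $G$ and $\bar\Gamma_1$. By Clifford's theorem, $S$ and $G$ act semisimply, hence they are reductive. Being generated by unipotent groups, $S$ is semisimple.

The Lie algebra of $S_k$ is stable under $\Theta_\beta$, hence under $\bar T_\beta$. By theorem \ref{thm:nori}, $\bar T_\beta$ normalizes $S$. So $S$ is normal in $G$, and over $k$ we have $G^{\mathrm{der}}=SS'$, where $S'$ is connected, semisimple and centralizes $S$.

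Consider the action of $G$ by conjugation on $\mathcal C=\End_S(V_k)$. The group $S$ acts trivially. The groups $\Theta_\beta$ act through the abelian group $\bar\Gamma_0/\bar\Gamma^+$, and each element of $\bar T_\beta(k)$ acts as a linear combination of elements of $\Theta_\beta$. Hence $G$ acts through a commutative group, and $S'$ acts trivially. As $S'(k)\subset\mathcal C$, the group $S'$ is commutative, hence trivial.

(2) Let $\alpha$ be a root and $X_\alpha$ a root vector. Then $X_\alpha$ is nilpotent, so $x_\alpha(t)=\exp(tX_\alpha)$ lies in $S$ by theorem \ref{thm:nori}, and $x_\alpha$ is a root homomorphism. Its entries are polynomials of degree less than $n$. With the usual normalization, $\alpha^\vee(t)$ is the product of $x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t)$ and a constant matrix. So $\alpha^\vee$ is small. The $\bar\delta_j$ are small, they can be conjugated into $\bar T$, and they generate the torus $G/S$. Thus $\Sigma$ spans $X_*(\bar T)_\Q$, and lemma \ref{lem:tori}(1) applies.

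(3) The map $X_*(\bar T)\to X_*(G/S)$ is surjective and kills the coroots. By (2), the images of the $\bar\delta_j$ generate a subgroup of bounded index of $X_*(G/S)$. Apply lemma \ref{lem:tori}(2) to the surjection $\prod_\beta\operatorname{Res}_{\F_q/\F_\ell}\mathbb G_m\to G/S$, where the product runs over the finitely many distinct reductions of the $\beta$. It shows that the image of $\bar\Gamma_1$ has bounded index in $(G/S)(\F_\ell)$. Since $\bar\Gamma^+$ has bounded index in $S(\F_\ell)$, the claim follows.

(4) Put $Q=\bar\Gamma/\bar\Gamma_1$. Inertia groups above $\ell$ have trivial image in $Q$, by proposition \ref{prop:local}. So do inertia groups at the other primes of semistable reduction, because they act unipotently. At the remaining places, including the infinite ones, the image of inertia in $Q$ is killed by the even integer $m_0=|\GL_{2g}(\Z/15\Z)|$.

Let $Q_0$ be the image of $\bar\Gamma_0$ in $Q$, and let $K'$ be its fixed field. Then $Q_0$ is abelian, and $Q_0/Q_0[m_0]$ is the Galois group of an everywhere unramified abelian extension of $K'$. By class field theory, $Q$ is killed by $[K':K]\,m_0\,e(K')$.
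\end{proof}

\subsection{Lifting tori}

Let $\fp=\log P$, which is a $\Z_\ell$-Lie algebra by lemma \ref{lem:log}. Define
\[
\mathfrak n=\{X\in R_O:[X,\fp_O]\subseteq\fp_O\},\qquad
\mathfrak j=\{X\in\mathfrak n:\ell X\in\fp_O\}.
\]
Then $\mathfrak j$ is an ideal of the Lie algebra $\mathfrak n$. Let $\cN$ be the group of elements of $R_O^\times$ that normalize $\fp_O$. It contains $\Gamma$, and it normalizes $\mathfrak n$ and $\mathfrak j$. Let $\cN_0$ be the kernel of its action on $\mathfrak n/\mathfrak j$. We extend $\pi$ to a map $R_O\to\End V_k$.

Finitely many elements of $\cN$ always lie in a profinite group $R_{\Z_q}^\times$, on which $\pi$ has pro-$\ell$ kernel. The Schur--Zassenhaus theorem therefore gives the following fact.
\begin{itemize}
\item[$(*)$] Let $s,s'\in\cN$ have finite order prime to $\ell$, and suppose that $\pi(s)=\pi(s')$. Then $s$ and $s'$ are conjugate in the closed subgroup of $\cN$ that they generate. This subgroup lies in $\cN_0$ if $s$ and $s'$ do.
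\end{itemize}

\begin{lemma}\label{lem:N}
We have $S(k)\subseteq\pi(\cN_0)$ and $G(k)\subseteq\pi(\cN)$. For every $\beta\in\mathcal B$ we have $T_\beta(O)\subseteq\cN$, and the differentials $d\delta_j$ lie in $\mathfrak j$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ be such that $\pi(\gamma)$ is unipotent, and put $X=\log\gamma$. By \eqref{eq:est}, we have $X\in R$ and $\pi(X)=\log\pi(\gamma)$, and the operator $\ad X=\log\Ad\gamma$ preserves $\fp$. Moreover $\ell X=\log\gamma^\ell\in\fp$. So $X\in\mathfrak j$.

For $t\in O$, apply \eqref{eq:est} to $\ad X$ acting on $\fp_O$ and on $\mathfrak j$. Since $[X,\mathfrak n]\subseteq\mathfrak j$, we get $\exp(tX)\in\cN_0$. The images of these elements under $\pi$ generate $S(k)$.

The group $\beta(\mu_{q-1})\subset\Gamma$ separates $T_\beta$. Hence $T_\beta(O)\subseteq\cN$ and $d\delta_j\in\mathfrak n$. It follows that $G(k)\subseteq\pi(\cN)$. Finally, proposition \ref{prop:local} gives $\beta(1+\ell\Z_q)\subseteq P$. Taking logarithms, we find $\ell\sum_j\varphi^j(x)\,d\delta_j\in\fp$ for all $x\in\Z_q$. The vectors $(\varphi^j(x))_j$ span $O^f$, so $\ell\,d\delta_j\in\fp_O$.
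\end{proof}

\begin{theorem}\label{thm:tori}
Let $\sigma\in\Gamma$ have finite order prime to $\ell$, and let $\kappa$ be as in proposition \ref{prop:envelope}. There is a small torus $T\subseteq\GL(\Lambda)$ over $\Z_\ell$ such that $\sigma^\kappa\in T(\Z_\ell)$ and such that $\Gamma\cap T(\Z_\ell)$ has bounded index in $T(\Z_\ell)$. This torus preserves the decomposition $\Lambda=T_\ell A\oplus\Z_\ell(1)$.
\end{theorem}

\begin{proof}
The element $\pi(\sigma^\kappa)\in G(\F_\ell)$ is semisimple, so it lies in a maximal torus $\bar T$ of $G$ defined over $\F_\ell$. By proposition \ref{prop:envelope}, $\bar T$ is small and $\bar\Theta=\bar\Gamma\cap\bar T(\F_\ell)$ has bounded index in $\bar T(\F_\ell)$. In particular $\bar\Theta$ separates $\bar T$. By the Schur--Zassenhaus theorem, $\bar\Theta$ lifts isomorphically to a subgroup $\Theta$ of $\Gamma$ containing $\sigma^\kappa$.

Decompose $\Lambda_O=\bigoplus_\omega\Lambda_\omega$ under $\Theta$. Here $\omega$ runs over the weights of $\bar T$ on $V_k$, and $\Theta$ acts on $\Lambda_\omega$ by the Teichm\"uller lift of $\omega$. Let $T$ be the $\Z_\ell$-torus with special fibre $\bar T$, and let it act on $\Lambda_\omega$ through $\omega$. This action is compatible with Frobenius, so it realizes $T$ as a small subtorus of $\GL(\Lambda)$, with $\Theta\subseteq T(\F_\ell)$.

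By separation, $T$ preserves the decomposition of $\Lambda$, and we have $T(O)\subseteq\cN$ and $\Lie T_O\subseteq\mathfrak n$. The restriction of $\pi$ to $T(O)$ is the reduction map to $\bar T(k)$.

It remains to prove that $\exp(\ell\Lie T)\subseteq P$, for which it suffices to show $\Lie T_O\subseteq\mathfrak j$. The set $\Sigma$ generates a subgroup of $X_*(T)=X_*(\bar T)$ whose index is bounded, hence prime to $\ell$. So it is enough to show that $d\nu\in\mathfrak j$ for each $\nu\in\Sigma$. Write $\bar\nu$ for the reduction of $\nu$. Fix $\zeta\in\Z_\ell^\times$ of order $\ell-1$, and put $s=\nu(\zeta)$. As $\ell$ is large, a small cocharacter is determined by its value at $\zeta$.

\medskip
\noindent\textbf{$\bar\nu$ is conjugate to some $\bar\delta_j$.}
By lemma \ref{lem:N} there is $x\in\cN$ such that $s$ and $x\delta_j(\zeta)x^{-1}$ have the same image under $\pi$. By $(*)$ we can choose $x$ so that these two elements are equal. Then $\nu=x\delta_jx^{-1}$, and $d\nu\in\mathfrak j$ by lemma \ref{lem:N}.

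\medskip
\noindent\textbf{$\bar\nu$ is a coroot.}
In this case $\pi(s)\in S(k)$. Lift $\pi(s)$ to $\cN_0$, and take the prime-to-$\ell$ part of the lift. By $(*)$ the result is conjugate to $s$ in $\cN$, so $s\in\cN_0$.

A representative in $S(k)$ of the corresponding Weyl reflection conjugates $\bar\nu$ to $\bar\nu^{-1}$. Lift it to $x\in\cN_0$. Applying $(*)$ to $xsx^{-1}$ and $s^{-1}$, we can choose $x\in\cN_0$ so that $xsx^{-1}=s^{-1}$. Then $x\nu x^{-1}=\nu^{-1}$. Since $x$ acts trivially on $\mathfrak n/\mathfrak j$, we obtain $2\,d\nu=d\nu-x(d\nu)x^{-1}\in\mathfrak j$.
\end{proof}

\subsection{Proof of theorem \ref{thm:w}}

Let $a$ be as in \eqref{eq:U}. Choose an element of $\Gamma$ which fixes $H$ and whose image under $\chi$ generates $\mu_a$. Let $\sigma$ be its prime-to-$\ell$ part. Then $\sigma$ has finite order, it fixes $H$, and $\chi(\sigma)$ has order $a$. Let $T$ be the torus given by theorem \ref{thm:tori}. It acts on $\Z_\ell(1)$ through a weight $\lambda$, which agrees with $\chi$ on $\Gamma\cap T(\Z_\ell)$.

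Put $s=\sigma^\kappa$, and let $\Omega$ be the set of weights $\omega$ of $T$ on $\Lambda_O$ such that $\omega(s)=1$. This set is Galois-stable. Since $s$ has order prime to $\ell$, we have
\[
H\subseteq(\Lambda\otimes\Q_\ell/\Z_\ell)^s=\Lambda^s\otimes\Q_\ell/\Z_\ell,
\qquad(\Lambda^s)_O=\bigoplus_{\omega\in\Omega}\Lambda_\omega.
\]
Let $D$ be the subtorus of $T$ with $X_*(D)=\Omega^\perp$. It is defined over $\Z_\ell$, and $D(\Z_\ell)$ fixes $H$.

After diagonalizing $T$, the weights become restrictions of coordinate functions on $\Z^n$. By lemma \ref{lem:tori}(1), the triple $(X_*(T),\Omega,\lambda)$ therefore belongs to a finite list depending only on $g$. We distinguish two cases.

\medskip
\noindent\textbf{$\lambda$ is nontrivial on $D$.}
Then $\langle\lambda,X_*(D)\rangle=b\Z$ for a bounded integer $b\geq1$. By lemma \ref{lem:tori}(2), $\lambda(D(\F_\ell))$ has index at most $b$ in $\F_\ell^\times$. Since $\ell>b$, the differential of $\lambda$ is surjective on $\Lie D$, so $\lambda(D(\Z_\ell))$ contains $1+\ell\Z_\ell$. The group $\Gamma\cap D(\Z_\ell)$ has bounded index in $D(\Z_\ell)$, and its image under $\lambda$ is contained in $U_H$. Hence $U_H$ has bounded index in $\Z_\ell^\times$, and (i) holds.

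\medskip
\noindent\textbf{$\lambda$ is trivial on $D$.}
Then $\lambda$ lies in the $\Q$-span of $\Omega$. So $b\lambda$ lies in the $\Z$-span of $\Omega$ for a bounded integer $b\geq1$. It follows that $\chi(\sigma)^{\kappa b}=\lambda(s)^b=1$, that is, $a$ divides $\kappa b$. By proposition \ref{prop:envelope}(4), $a$ is at most a bounded multiple of $e(K')$. This is the refined form of (ii).

\medskip
It remains to estimate $e(K')$. Put $j=[K':K]$. At a place $v'$ with ramification index $e$, the different of $K'/K$ has valuation at most $e-1+v'(e)$, see \cite[Ch.~III, \S6]{SerCL}. As $e$ divides $j$, the different divides $j$ times the product of the primes where $A$ is not semistable. Thus
\[
d_{K'}\leq\bigl(d_K\,j^{[K:\Q]}N_A\bigr)^j.
\]
Every ideal class of $K'$ contains an integral ideal of norm at most $d_{K'}^{1/2}$. The number of such ideals is at most $d_{K'}\zeta_{K'}(2)\leq2^{[K':\Q]}d_{K'}$. Finally, Minkowski's bound gives $2^{[K:\Q]}\leq2d_K$. Since $j$ is bounded, $e(K')$ is at most a bounded power of $2d_KN_A$. This completes the proof. \qed

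\section{Property $(\mu)_s$}

We start with a statement about algebraic groups. Let $V$ be a symplectic space of dimension $2g$ over an algebraically closed field of characteristic $0$. Let $\lambda:\GSp(V)\to\mathbb G_m$ be the multiplier, and let $\mathcal L$ be the Grassmannian of Lagrangian subspaces of $V$. For a subgroup $G$ of $\GSp(V)$ and $\mathcal W\in\mathcal L$, write $G_{\mathcal W}$ for the subgroup of $G$ that fixes $\mathcal W$ pointwise.

\begin{proposition}\label{prop:lag}
Let $G\subsetneq\GSp(V)$ be a connected reductive subgroup on which $\lambda$ is nontrivial. The set of $\mathcal W\in\mathcal L$ for which $\lambda(G_{\mathcal W})$ is infinite is not Zariski dense in $\mathcal L$.
\end{proposition}

\begin{proof}
Suppose that $\lambda(G_{\mathcal W})$ is infinite. Then $\lambda$ is nontrivial on a maximal torus of $G_{\mathcal W}$, so $G_{\mathcal W}$ has a cocharacter $\nu_0$ with $b=\langle\lambda,\nu_0\rangle>0$. This cocharacter has weight $0$ on $\mathcal W$, and weight $b$ on $V/\mathcal W\cong\mathcal W^\vee\otimes\lambda$. Hence $\nu_0=\nu^b$, where $\nu$ is a cocharacter of $G$ with weights $0$ and $1$, and $\mathcal W=V^\nu$.

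A maximal torus of $G$ has only finitely many cocharacters with weights $0$ and $1$. So the set in the statement is a finite union of orbits $G\cdot V^\nu$. If it is dense in the irreducible variety $\mathcal L$, then one of these orbits is dense.

Grade $\mathfrak g=\Lie G$ and $\mathfrak{gsp}$ by the corresponding $\nu$. At the point $V^\nu$, the tangent space to the orbit is $\mathfrak g_1$ and the tangent space to $\mathcal L$ is $\mathfrak{gsp}_1$. Therefore $\mathfrak g_1=\mathfrak{gsp}_1$. Since $G$ is reductive, we have $\dim\mathfrak g_{-1}=\dim\mathfrak g_1$, so $\mathfrak g_{-1}=\mathfrak{gsp}_{-1}$ as well. These two spaces generate $\mathfrak{sp}(V)$, because products of two symmetric matrices span $M_g$. Thus $G$ contains $\operatorname{Sp}(V)$. As $\lambda$ is nontrivial on $G$, we get $G=\GSp(V)$, a contradiction.
\end{proof}

\subsection{Proof of theorem \ref{thm:s}}

The implication $(3)\Rightarrow(1)$ is \cite[Proposition 3.9]{HR12}, and $(1)\Rightarrow(2)$ is immediate. Assume that (3) fails, and let $\ell$ be any prime. We prove the last assertion of the theorem, which shows that (2) fails.

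Let $G_\ell$ be the identity component of the Zariski closure of the Galois image in $\GSp(V_\ell A)$. It is reductive \cite{Fal}, and its multiplier is nontrivial because it induces $\chi$. Suppose that $G_\ell=\GSp(V_\ell A)$. Since $G_\ell$ is contained in the Mumford--Tate group \cite[Proposition 6.2]{Del}, the latter is $\GSp_{2g}$, and the Mumford--Tate conjecture holds at $\ell$. It then holds at all primes \cite[Theorem 4.3]{LP}, contrary to our assumption. So $G_\ell$ is a proper subgroup.

The Lagrangian Grassmannian contains a dense affine space defined over $\Q_\ell$, so its $\Q_\ell$-points are Zariski dense. By proposition \ref{prop:lag}, there is a Lagrangian subspace $\mathcal W$ of $V_\ell A$ whose pointwise stabilizer in $G_\ell$ has finite image under $\lambda$. The subgroup $\mathcal G$ of $\Gal(\overline K/K)$ that fixes $\mathcal W$ pointwise then has finite image under $\chi$.

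Let $H_r$ be the image of $\mathcal W\cap T_\ell A$ in $A[\ell^r]$. The submodule $\mathcal W\cap T_\ell A$ is saturated and isotropic. Hence, for $j\leq r$, we have $H_r[\ell^j]=H_j$, and $e_{\ell^j}$ is trivial on $H_j$. So $m_1(H_r)=0$. The groups $\Gal(\overline K/K(H_r))$ decrease to $\mathcal G$, and by compactness their images under $\chi$ decrease to $\chi(\mathcal G)$. Therefore
\[
\Bigl[K(\mu_{\ell^\infty}):\bigcup_rL_{H_r}\Bigr]=|\chi(\mathcal G)|<\infty,
\]
as claimed. \qed

\end{document}
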